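\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wS}{\widetilde S}
\newcommand{\wC}{\widetilde C}
\newcommand{\ws}{\widetilde s}
\newcommand{\wtr}{\widetilde r}
\newcommand{\wtp}{\widetilde p}
\newcommand{\V}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Hyperelliptic $d$-osculating covers]{A short construction of hyperelliptic $d$-osculating covers of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent\textbf{1.1.}
A hyperelliptic curve $\Gamma$, marked at a Weierstrass point $p$, yields solutions of the \textit{Korteweg-de Vries} hierarchy, whose flows become linear motions in the Jacobian of $\Gamma$ (\cite{I-M}, \cite{K.1}). Solutions which are doubly periodic in the $d$-th flow arise when the Jacobian contains an elliptic curve $X$ with tangent line inside the $d$-th osculating space to $\Gamma$ at $p$. The corresponding projections $\Gamma\to X$ are the \textit{hyperelliptic $d$-osculating covers}. After Krichever's work on elliptic solutions \cite{K.2}, Treibich and Verdier reduced the case $d=1$ to the study of rational curves on a rational surface $\wS$ attached to $X$ \cite{T-V}. The case $d=2$ is treated in \cite{F-T}.

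The main theorem of Treibich's article \cite{T.3} (Theorem 6.8, with Corollary 6.9; see also the note \cite{T.2}) provides $(d-1)$-dimensional families of smooth covers of unbounded genus, for every $X$ and every $d\geq2$. We know of two proofs, both due to Treibich.

The first one \cite{T.3} builds $d$ reducible generators of a linear system out of as many as seven exceptional curves of $\wS$, and then examines their common points. It takes the existence and irreducibility of those curves from \cite{T-V}, and is written out for one of the numerical cases. The second one \cite{T.4} lists the $(-1)$- and $(-2)$-curves of $\wS$, studies its nef cone, and applies Harbourne's theory of anticanonical rational surfaces \cite{Har}. Each has a further merit which we do not pursue: the first leads to explicit equations, and \cite{T.4} allows positive characteristic.

We give a proof which constructs no auxiliary curve, does not use Harbourne's theory, and covers all the numerical cases. Its core is a dimension count. For the relevant class $\Lambda$ on $\wS$, the adjoint class $\Lambda+K$ has no sections. Restricting twice to one projective line then gives
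$$2d-1\;\leq\; h^0(\Lambda)\;\leq\; d+(d-1).$$
Both restriction maps are therefore onto, and the theorem follows quickly. Only textbook facts are assumed: divisors on ruled surfaces and blow-ups, the Riemann-Roch, adjunction and Hurwitz formulas, and Bertini's theorem \cite{H}.

The surfaces and Lemma \textbf{3.3} go back to \cite{T-V}. The criterion \textbf{2.3} is Treibich's version of one of Krichever's (\cite{T.3}, \cite{K.2}). We also owe to Treibich the ideas of testing $\Lambda$ against $(-1)$-curves \cite{T.4}, and of deducing irreducibility from a single smooth point at infinity \cite{T.1}. Restriction to an anticanonical divisor is a classical device, central in \cite{Har}. Whatever we need from these works is proved below.

\head{1.2.} The article is organized as follows.
\begin{enumerate}
\item Section \textbf{2} recalls the osculating order and how to compute it. Of its results, the main theorem needs only the trace argument \textbf{2.2}.
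\item Section \textbf{3} describes the surfaces and their intersection numbers.
\item Section \textbf{4} derives the vanishing of $H^0(\Lambda+K)$ from one numerical inequality.
\item Section \textbf{5} proves the main theorem (\textbf{5.2}) and its corollary on moduli (\textbf{5.3}), from which degree $1$ has to be excluded (\textbf{5.4}). As a complement, we show that Treibich's list of numerical types cannot be enlarged (\textbf{5.5}).
\end{enumerate}

\section{Hyperelliptic covers and their osculating order}

\noindent\textbf{2.1.}
We work over $\mathbb C$, and $0\in\mathbb N$. Fix an elliptic curve $(X,q)=(\mathbb C/L,0)$, with coordinate $z$ and half-periods $\omega_0=q,\omega_1,\omega_2,\omega_3$. Put
$$U_0=X\setminus\{q\},\qquad U_1=X\setminus\{\omega_1\},\qquad f=-\frac{\wp'}{2(\wp-\wp(\omega_1))}.$$
The function $f$ is odd, and its only poles are simple ones at $q$ and $\omega_1$.

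A \textit{hyperelliptic cover} is a finite morphism $\pi:(\Gamma,p)\to(X,q)$, where $\Gamma$ is a complete integral curve of arithmetic genus $g>0$, having a degree-$2$ map to $\PP^1$ ramified at the smooth point $p$. Thus $\Gamma\setminus\{p\}$ has an equation $y^2=P(x)$ with $\deg P=2g+1$. The words \textit{even} and \textit{odd} refer to the involution $\tau_\Gamma(x,y)=(x,-y)$. We have $\pi\circ\tau_\Gamma=-\pi$, because $\pi+\pi\circ\tau_\Gamma$ factors through $\PP^1$.

A non-zero odd function which is regular off $p$ has a pole of order at least $2g+1$. So the gaps at $p$ are $1,3,\dots,2g-1$, and the \textit{osculating spaces} to $\Gamma$ at $p$, in its Jacobian, are
$$V_{k,p}=\ker\Big(H^1(\Gamma,O_\Gamma)\to H^1\big(\Gamma,O_\Gamma((2k-1)p)\big)\Big),\qquad 1\leq k\leq g,$$
with $V_{g,p}=H^1(\Gamma,O_\Gamma)$. The tangent line to the image of $X$ in the Jacobian is $\pi^*H^1(X,O_X)$. The cover is \textit{$d$-osculating} if $d$ is the least index for which $V_{d,p}$ contains this line.

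\head{Lemma 2.2.}
\textit{Let $\pi:Y\to X$ be a finite morphism from an integral curve. There are no functions $\kappa_0,\kappa_1$, regular on $\pi^{-1}(U_0)$ and $\pi^{-1}(U_1)$ respectively, such that $\kappa_1-\kappa_0=\pi^*f$.}

\head{Proof.}
Otherwise $\operatorname{Tr}\kappa_0=\operatorname{Tr}\kappa_1-(\deg\pi)f$ would be an elliptic function with a simple pole at $q$ and no other pole. $\blacksquare$

\head{Proposition 2.3.}
\textit{A hyperelliptic cover carries a unique pair of odd rational functions $\kappa_0,\kappa_1$ such that $\kappa_1-\kappa_0=\pi^*f$, each $\kappa_i$ is regular on $\pi^{-1}(U_i)\setminus\{p\}$, and $\kappa_1$ has a pole of order at most $2g-1$ at $p$. The cover is $d$-osculating if and only if this order is $2d-1$.}

\head{Proof.}
By \textbf{2.2}, the \v Cech cocycle $f$ generates $H^1(X,O_X)$. Its pull-back lies in $V_{k,p}$ if and only if a pair as above, not necessarily odd, exists with pole order at most $2k-1$. Taking odd parts makes it odd. The case $k=g$ gives existence. Two pairs differ by an odd function, regular off $p$ and with pole order at most $2g-1$, so they coincide. Finally $\kappa_1$ does have a pole at $p$, by \textbf{2.2}, and its order is odd because $\kappa_1$ is odd. $\blacksquare$

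\section{The three algebraic surfaces}

\noindent\textbf{Definition 3.1.} (\cite{T-V})
\begin{enumerate}
\item \textit{The ruled surface $\pi_S:S\to X$ is obtained from $\PP^1\times U_0$ and $\PP^1\times U_1$, with fiber coordinates $T_0$ and $T_1$, by setting $T_1=T_0+f$. We write $C_0$ for the section at infinity and $S_i$ for the fiber over $\omega_i$, $0\leq i\leq3$.}
\item \textit{The involution $\tau$ of $S$ changes the signs of $z$, $T_0$ and $T_1$. It has eight fixed points: $s_i=S_i\cap C_0$, and one more point $r_i$ on each $S_i$. Let $e:S^\bot\to S$ be their blow-up, with exceptional curves $s_i^\bot,r_i^\bot$. Let $C_0^\bot,S_i^\bot$ be the strict transforms of $C_0,S_i$, and put $p_0^\bot=C_0^\bot\cap s_0^\bot$.}
\item \textit{The fixed locus of the lifted involution $\tau^\bot$ is the union of the eight exceptional curves. The quotient $\varphi:S^\bot\to\wS$ is thus a double cover of a smooth surface, ramified along them. We write $\wC,\wS_i,\ws_i,\wtr_i,\wtp$ for the images of $C_0^\bot,S_i^\bot,s_i^\bot,r_i^\bot,p_0^\bot$.}
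\end{enumerate}

\head{3.2.}
The function field of $\wS$ is $\mathbb C(\wp,\wp'T_0)$, so $\wS$ is rational. Hence $\chi(O_{\wS})=1$, the group $\Pic\wS$ is torsion-free, and $\varphi^*$ is injective on it. By construction,
\begin{equation}\label{pull}
\begin{gathered}
\varphi^*\ws_i=2s_i^\bot,\qquad \varphi^*\wtr_i=2r_i^\bot,\\
\varphi^*\wC=e^*C_0-\textstyle\sum_i s_i^\bot,\qquad \varphi^*\wS_i=e^*S_i-s_i^\bot-r_i^\bot.
\end{gathered}
\end{equation}
The form $dT_0\wedge dz=dT_1\wedge dz$ has divisor $-2C_0$, and the exceptional divisor of $e$ is the ramification divisor of $\varphi$. So the canonical class $K$ of $\wS$ satisfies $\varphi^*K=-2e^*C_0$, that is,
$$-K=2\wC+\ws_0+\ws_1+\ws_2+\ws_3.$$
Let $Z$ denote the support of the right-hand side.

We have $\Pic S=\mathbb ZC_0\oplus\pi_S^*\Pic X$ (\cite{H}, V.2.3), and the normal bundle of $C_0$ is trivial because $T_1/T_0=1$ along it. For any divisor $B$ on $\wS$, the class $\varphi^*B$ is numerically equivalent to a unique combination
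$$e^*(mC_0+bS_0)-\sum_i\sigma_is_i^\bot-\sum_i\beta_ir_i^\bot,\qquad m,b\in\mathbb Z,\quad\sigma,\beta\in\mathbb Z^4.$$
We call $(m,b,\sigma,\beta)$ the \textit{coordinates} of $B$. For $v\in\mathbb Z^4$, put $v^{(1)}=\sum v_i$ and $v^{(2)}=\sum v_i^2$. Since $\varphi^*$ doubles intersection numbers,
\begin{equation}\label{int}
\begin{gathered}
2\,B\cdot B'=mb'+m'b-\sigma\cdot\sigma'-\beta\cdot\beta',\\
B\cdot K=-b,\qquad 2\,B\cdot\wC=b-\sigma^{(1)},\qquad B\cdot\ws_i=\sigma_i,\qquad B\cdot\wtr_i=\beta_i.
\end{gathered}
\end{equation}
The nine curves $\wC,\ws_i,\wtr_i$ are isomorphic to $\PP^1$, have self-intersection $-2$, and are orthogonal to $K$. They are disjoint, except that $\wC$ meets each $\ws_i$ once, transversally.

If $m\geq0$, then $\varphi^*(K-B)$ has negative degree on the fibers of $S^\bot\to X$. Hence $h^2(B)=h^0(K-B)=0$, and Riemann-Roch gives
\begin{equation}\label{RR}
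h^0(B)\geq1+\tfrac12\,B\cdot(B-K).
\end{equation}

\head{Lemma 3.3.}
\textit{The only irreducible curves of $\wS$ disjoint from $Z$ are the $\wtr_i$.}

\head{Proof.}
Any other one would give a complete integral curve $Y\subset S\setminus C_0$. The fibers of $S\setminus C_0\to X$ are affine, so $Y$ is finite over $X$. The restrictions of $T_0$ and $T_1$ to $Y$ contradict \textbf{2.2}. $\blacksquare$

\head{Lemma 3.4.}
\textit{Let $b$ be odd, and let $\beta\in\mathbb Z^4$ and $k$ satisfy $\beta_k+1\equiv\beta_i\equiv m\pmod2$ for all $i\neq k$. Then $e^*(mC_0+bS_k)-s_k^\bot-\sum\beta_ir_i^\bot$ is the pull-back of a unique class in $\Pic\wS$.}

\head{Proof.}
Modulo $\varphi^*\Pic\wS$, the relations \eqref{pull} reduce this class to $m\sum(s_i^\bot+r_i^\bot)$, then to $m\,e^*\sum S_i\sim4m\,e^*S_0$, and then to $0$. $\blacksquare$

\section{The divisor class $\Lambda$ and its adjoint}

\noindent\textbf{4.1.}
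Fix $d\geq2$ and put $a=2d-1$. Call a pair $(n,\gamma)$, with $n$ a positive integer and $\gamma\in\mathbb N^4$, \textit{admissible} if
$$\gamma_0+1\equiv\gamma_1\equiv\gamma_2\equiv\gamma_3\pmod2\qquad\text{and}\qquad\gamma^{(2)}=a(2n-2)+3.$$
Reducing the last equation modulo $4$ shows that $n\equiv\gamma_1\pmod 2$. By \textbf{3.4} there is a unique class $\Lambda\in\Pic\wS$, denoted $\Lambda(n,d,1,\gamma)$ in \cite{T.3}, such that
$$\varphi^*\Lambda=e^*(nC_0+aS_0)-s_0^\bot-\sum_i\gamma_ir_i^\bot.$$
From \eqref{int} we read off
\begin{equation}\label{table}
\begin{gathered}
\Lambda^2=a-2,\qquad\Lambda\cdot K=-a,\qquad\Lambda\cdot\wC=d-1,\\
\Lambda\cdot\ws_0=1,\qquad\Lambda\cdot\ws_j=0\ \ (j=1,2,3),\qquad\Lambda\cdot\wtr_i=\gamma_i.
\end{gathered}
\end{equation}
In particular $\Lambda\cdot(\Lambda+K)=-2$, and $h^0(\Lambda)\geq2d-1$ by \eqref{RR}.

\head{Proposition 4.2.}
\textit{Let $(n,\gamma)$ be admissible, and assume that}
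\begin{equation}\tag{$*$}
(\gamma-a\beta)^{(2)}>(a-1)(a-3)\quad\textit{for all }\beta\in\mathbb Z^4\textit{ with }\beta^{(1)}\textit{ odd}.
\end{equation}
\textit{Then $H^0(\Lambda+K)=0$.}

\head{Proof.}
Suppose that $\Lambda+K$ is effective. Since $\Lambda\cdot(\Lambda+K)<0$, some irreducible curve $B$ has $\Lambda\cdot B<0$. Then $B^2<0$, because $\Lambda$ is effective. By \eqref{table}, $B$ is none of the nine curves $\wC,\ws_i,\wtr_i$, so $B\cdot K<0$ by \textbf{3.3}. Adjunction gives $B^2+B\cdot K\geq-2$, whence $B^2=B\cdot K=-1$.

Apply \eqref{int} to the coordinates of $B$. We get $b=1$ and $2B\cdot\wC+\sum\sigma_i=1$, with all terms non-negative. So one $\sigma_i$ is $1$ and the others vanish. Now $B^2=-1$ reads $\beta^{(2)}=2m+1$, and $\beta^{(1)}$ is odd. Substituting $2m=\beta^{(2)}-1$ and $2an=\gamma^{(2)}+2a-3$ in $2\Lambda\cdot B=n+am-\sigma_0-\gamma\cdot\beta$, we obtain
\begin{equation}\label{square}
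4a\,(\Lambda\cdot B+1)=(\gamma-a\beta)^{(2)}-(a-1)(a-3)+2a(1-\sigma_0).
\end{equation}
The right-hand side is positive by $(*)$, which contradicts $\Lambda\cdot B\leq-1$. $\blacksquare$

\section{Families of covers of arbitrarily high genus}

\noindent\textbf{5.1.}
For an admissible pair $(n,\gamma)$, let $\V\subset|\Lambda|$ be the linear system given by the sections whose restriction to $\wC$ vanishes to order at least $d-1$ at $\wtp$.

Let us also recall how covers are mapped to the surfaces. For a hyperelliptic $d$-osculating cover $\pi$, the equations $T_i=\kappa_i$ (\textbf{2.3}) define an equivariant morphism $\iota:\Gamma\to S$ over $X$, with $\iota^*C_0=ap$. It lifts to $\iota^\bot:\Gamma\to S^\bot$. Indeed, the ratio of two odd local coordinates at a fixed point of $\tau$ pulls back to an even function on $\Gamma$; this is a rational function of $x$, and so a morphism to $\PP^1$. The \textit{type} of $\pi$ is the vector $(\iota^\bot_*\Gamma\cdot r_i^\bot)\in\mathbb N^4$. As in \cite{T.3}, $MH_X(n,d,1,1,\gamma)$ denotes the space of isomorphism classes of hyperelliptic $d$-osculating covers of degree $n$ and type $\gamma$ which are unramified at $p$ and birational to their image in $S^\bot$.

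\head{Theorem 5.2.} (Treibich \cite{T.3}, 6.8)
\textit{Let $d\geq2$, $k\in\{0,1,2,3\}$, and $\mu\in\mathbb N^4$ with $\mu_0+1\equiv\mu_1\equiv\mu_2\equiv\mu_3\pmod2$. Let $\varepsilon\in\mathbb Z^4$ satisfy one of the following conditions, where $i$ runs over the indices other than $k$:}
$$\begin{array}{llll}
\mathrm{(A)}&\varepsilon_k=0,&|2\varepsilon_i|=2d-2;&\\[2pt]
\mathrm{(B)}&|2\varepsilon_k|=d+1,&|2\varepsilon_i|=d-1,&d\textit{ odd};\\[2pt]
\mathrm{(C)}&|2\varepsilon_k|=d-2,&|2\varepsilon_i|=d,&d\textit{ even}.
\end{array}$$
\textit{Assume that $\gamma=(2d-1)\mu+2\varepsilon$ lies in $\mathbb N^4$, and define $n$ by $\gamma^{(2)}=(2d-1)(2n-2)+3$. Then $(n,\gamma)$ is admissible, the subsystem $\varphi^*\V\subset|\varphi^*\Lambda|$ has dimension $d-1$, and its general member $\Gamma^\bot$ has the following properties:}
\begin{enumerate}
\item[(i)] \textit{it is $\tau^\bot$-invariant, smooth and irreducible, of genus $g=\frac12(\gamma^{(1)}-1)$;}
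\item[(ii)] \textit{it meets $C_0^\bot$ only at $p_0^\bot$;}
\item[(iii)] \textit{its image $\varphi(\Gamma^\bot)$ is isomorphic to $\PP^1$.}
\end{enumerate}

\head{Corollary 5.3.} (\cite{T.3}, 6.9)
\textit{If moreover $n\geq2$, then $MH_X(n,d,1,1,\gamma)$ has dimension $d-1$, and its generic element is smooth of genus $g$. More precisely, $\pi\mapsto\varphi(\iota^\bot(\Gamma))$ maps it to $\V\cong\PP^{d-1}$ with finite fibers, and over a dense open set each fiber is a single smooth cover of genus $g$.}

\head{Proof of Theorem 5.2.}

\smallskip\noindent a) \textit{The inequality $(*)$.}
Let $v=\gamma-a\beta$ with $\beta^{(1)}$ odd. Then $v\equiv2\varepsilon\pmod a$, and $v^{(1)}$ is even because $\gamma^{(1)}$ is odd.

In case (A) we have $v_k\equiv0$ and $v_i\equiv\pm1\pmod a$. The values $v_k=0$, $v_i=\pm1$ would make $v^{(1)}$ odd. So some coordinate has absolute value at least $a-1$, and $v^{(2)}\geq(a-1)^2$.

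In cases (B) and (C) we have $v_k\equiv\pm(d-2)$ and $v_i\equiv\pm(d-1)\pmod a$. These are residues of least absolute value, so
$$v^{(2)}\geq(d-2)^2+3(d-1)^2=a(a-3)+3.$$

Both bounds exceed $(a-1)(a-3)$, which proves $(*)$. The same residues show that the odd number $\gamma^{(2)}$ is at least $3$ and congruent to $3$ modulo $a$. Hence $n$ is a positive integer, and $(n,\gamma)$ is admissible.

\smallskip\noindent b) \textit{Two restrictions to $\wC\cong\PP^1$.}
Put $R=\wC+\ws_1+\ws_2+\ws_3$. The class $\Lambda$ has degree $d-1$ on $\wC$, and degree $0$ on $\ws_1,\ws_2,\ws_3$, each of which meets $\wC$. So a section of $\Lambda$ vanishing on $\wC$ vanishes on $R$. In the same way, $\Lambda-R$ has degree $d-2$ on $\wC$ and degree $0$ on $\ws_0$, so a section of $\Lambda-R$ vanishing on $\wC$ vanishes on $\wC+\ws_0$. As $R+\wC+\ws_0=-K$, we get exact sequences
\begin{gather*}
0\to H^0(\Lambda-R)\to H^0(\Lambda)\to H^0\big(\wC,O(d-1)\big),\\
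0\to H^0(\Lambda+K)\to H^0(\Lambda-R)\to H^0\big(\wC,O(d-2)\big).
\end{gather*}
By \textbf{4.1} and \textbf{4.2},
$$2d-1\leq h^0(\Lambda)\leq d+h^0(\Lambda-R)\leq d+(d-1).$$
Hence $h^0(\Lambda-R)=d-1$, and both restriction maps are onto.

The system $\V$ comes from the inverse image of a line under the first map. So it has dimension $d-1$, and some member does not contain $\wC$. The second map provides $F\in|\Lambda-R|$ avoiding $\wtp$, and the member $R+F$ of $\V$ does not contain $\ws_0$. Thus a general $D\in\V$ contains neither $\wC$ nor $\ws_0$.

\smallskip\noindent c) \textit{Any such $D$ is isomorphic to $\PP^1$.}
By the definition of $\V$ we have $D\cap\wC=\{\wtp\}$. So $D$ contains none of $\ws_1,\ws_2,\ws_3$, and is disjoint from them by \eqref{table}. Since $D\cdot\ws_0=1$, it follows that $D$ meets $Z$ only at $\wtp$, and is smooth there. Let $A$ be its component through $\wtp$. By \textbf{3.3}, $D=A+\sum c_i\wtr_i$ with $c_i\geq0$. Adjunction gives
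$$-2\leq2p_a(A)-2=A\cdot(A+K)=-2-2\sum_ic_i(\gamma_i+c_i).$$
Since $\gamma_i\geq0$, every $c_i$ is zero. So $D=A$ is integral of arithmetic genus $0$, that is, $D\cong\PP^1$.

\smallskip\noindent d) \textit{The double cover.}
All members of $\V$ contain the subscheme $(d-1)\wtp$ of $\wC$, which is therefore also the divisor $(d-1)\wtp$ of the smooth curve $D$. After removing it, $\V$ cuts on $D\cong\PP^1$ a linear series of dimension $d-2$ and of degree $\Lambda^2-(d-1)=d-2$. Such a series is complete and has no base point. Hence $\wtp$ is the only base point of $\V$, and $p_0^\bot$ is the only one of $\varphi^*\V$.

By Bertini's theorem (\cite{H}, III.10.9.2), a general $\Gamma^\bot=\varphi^*D$ is smooth away from $p_0^\bot$. It is smooth at $p_0^\bot$ too, since it does not contain $s_0^\bot$ and $\Gamma^\bot\cdot s_0^\bot=1$. Every component maps onto $D$ and so passes through $p_0^\bot$, the only point above $\wtp$. Thus $\Gamma^\bot$ is irreducible. Being smooth, the double cover $\Gamma^\bot\to D$ has $D\cdot\sum(\ws_i+\wtr_i)=1+\gamma^{(1)}$ distinct branch points, so $2g+2=1+\gamma^{(1)}$. This proves (i), while (ii) and (iii) follow from c). $\blacksquare$

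\head{Proof of Corollary 5.3.}
Let $\Gamma^\bot$ be a general member of $\varphi^*\V$. The inequalities $\Gamma^\bot\cdot S_i^\bot\geq0$ give $\gamma_i\leq n$. Since $n\geq2$,
$$n\gamma^{(1)}\geq\gamma^{(2)}>a(2n-2)\geq an,$$
so $2g+1>a$, that is, $g\geq d$. The projection $(\Gamma^\bot,p_0^\bot)\to(X,q)$ is a hyperelliptic cover of degree $n$, with involution $\tau^\bot$. The divisor $e^*C_0$ cuts $ap_0^\bot$ on it, and $a\leq2g-1$. Hence $T_0,T_1$ restrict to the pair of \textbf{2.3}. It follows that the cover is $d$-osculating, that $\iota^\bot$ is the inclusion, and that the type is $\gamma$. At $s_0$ the curve $e(\Gamma^\bot)$ has multiplicity $1$, and contact $a>1$ with $C_0$. It is thus transverse to $S_0$, and the cover is unramified at $p_0^\bot$. So it belongs to $MH_X(n,d,1,1,\gamma)$.

Conversely, take any $\pi$ in this space. The curve $\iota(\Gamma)$ has degree $n$ over $X$ and cuts $as_0$ on $C_0$. By the description of $\Pic S$ in \textbf{3.2}, it is linearly equivalent to $nC_0+aS_0$. As $\iota^{-1}(C_0)=\{p\}$ and $\pi$ is unramified at $p$, it is smooth at $s_0$ and avoids $s_1,s_2,s_3$. Therefore $\iota^\bot(\Gamma)\in|\varphi^*\Lambda|$. This curve is invariant but not pointwise fixed, so it equals $\varphi^*D$ for an integral curve $D\in|\Lambda|$. Since $D$ can meet $\wC$ only at $\wtp$, it lies in $\V$.

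If $\varphi^*D$ is smooth, the finite birational map $\Gamma\to\varphi^*D$ is an isomorphism, so $D$ determines $\pi$. In any case $D\cong\PP^1$, its arithmetic genus being $0$, and $\varphi^*D\setminus\{p_0^\bot\}$ has an equation $y^2=P(x)$. The ring of $\Gamma\setminus\{p\}$ lies between the ring of this curve and its normalization. It is therefore generated by $x$ and $y/Q(x)$, with $Q^2$ dividing $P$, which leaves finitely many possibilities. $\blacksquare$

\head{Remark 5.4.}
For fixed $d$ and $\varepsilon$, the genus tends to infinity with $\mu^{(1)}$. The hypothesis $n\geq2$ in \textbf{5.3} is not stated in \cite{T.3}. It removes a single type, $\gamma=(0,1,1,1)$, which arises in case (A) from $\mu=(0,1,1,1)$ and $\varepsilon=(0,1-d,1-d,1-d)$. Theorem \textbf{5.2} holds for this type, but the corollary cannot: a cover of degree $1$ is an isomorphism, and has osculating order $1$.

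\medskip
We end with a converse, which is not needed for the results above. It may be compared with the study of nef classes in \cite{T.4}.

\head{Proposition 5.5.}
\textit{Let $(n,\gamma)$ be admissible. If $|\Lambda|$ contains an integral curve, then $\gamma$ is one of the types listed in} \textbf{5.2}.

\head{Proof.}
Since $\Lambda^2>0$, the class $\Lambda$ meets every effective divisor non-negatively. Let $\beta\in\mathbb Z^4$ have odd sum, and write $\beta^{(2)}=2m+1$. Lemma \textbf{3.4} applies with $b=1$ and a suitable $k$. It gives a class $B$ with $B^2=B\cdot K=-1$, effective by \eqref{RR}, for which \eqref{square} holds. Hence $v=\gamma-a\beta$ satisfies
$$v^{(2)}\in a^2-2a+3+2a\mathbb N.$$
Choose $\beta$ minimizing $v^{(2)}$, and let $u_1\geq u_2\geq u_3\geq u_4$ be the absolute values of the coordinates of $v$. Then $u_1+u_2\leq a$; otherwise, shifting the two largest coordinates by $\pm a$ would decrease $v^{(2)}$. Consequently
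$$v^{(2)}\leq(a-u_2)^2+3u_2^2=a^2-2u_2(a-2u_2)\leq a^2.$$
This forces $v^{(2)}=a^2-2a+3$ and $u_2(a-2u_2)\leq a-2$. The last inequality reads $(u_2-1)(a-2-2u_2)\leq0$, so $u_2\leq1$ or $u_2=d-1$.

If $u_2\leq1$, the equation $v^{(2)}=(a-1)^2+2$ gives $u=(a-1,1,1,0)$. If $u_2=d-1$, then $u$ is bounded coordinatewise by $(d,d-1,d-1,d-1)$, whose sum of squares exceeds $v^{(2)}$ by $2d-3$. This gives $u=(d,d-1,d-1,d-2)$.

So, up to order and signs, $\gamma$ is congruent modulo $a$ to $(0,1,1,1)$ or to $(d-2,d-1,d-1,d-1)$. Write $\gamma=a\mu+2\varepsilon$ with $|\varepsilon_i|\leq d-1$, which can be done in exactly one way. Then $\mu\in\mathbb N^4$, $\mu\equiv\gamma\pmod2$, and these residues say that $\varepsilon$ satisfies (A), (B) or (C). $\blacksquare$

\begin{thebibliography}{99}

\bibitem{F-T} Fl\'edrich P. \& Treibich A., \textit{Hyperelliptic osculating covers and KdV solutions periodic in $t$}, Int. Math. Res. Not. (2006), Article ID 73476.

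\bibitem{Har} Harbourne B., \textit{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), pp.~1191--1208.

\bibitem{H} Hartshorne R., \textit{Algebraic Geometry}, Grad. Texts in Math. \textbf{52}, Springer (1977).

\bibitem{I-M} Its A.R. \& Matveev V.B., \textit{Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg-de Vries equation}, Teor. Mat. Fiz. \textbf{23} (1975), pp.~51--67.

\bibitem{K.1} Krichever I.M., \textit{Integration of nonlinear equations by the methods of algebraic geometry}, Funkts. Anal. Prilozh. \textbf{11} No.~1 (1977), pp.~15--31.

\bibitem{K.2} Krichever I.M., \textit{Elliptic solutions of the KP equation and integrable systems of particles}, Funkts. Anal. Prilozh. \textbf{14} No.~4 (1980), pp.~45--54.

\bibitem{T.1} Treibich A., \textit{Matrix elliptic solitons}, Duke Math. J. \textbf{90} (1997), pp.~523--547.

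\bibitem{T.2} Treibich A., \textit{Rev\^etements hyperelliptiques $d$-osculateurs et solitons elliptiques de la hi\'erarchie KdV}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), pp.~213--218; arXiv:0912.0784.

\bibitem{T.3} Treibich A., \textit{Nonlinear evolution equations and hyperelliptic covers of elliptic curves}, Regul. Chaotic Dyn. \textbf{16} (2011), pp.~290--310; arXiv:1003.0438 (whose numbering we follow).

\bibitem{T.4} Treibich A., \textit{Hyperelliptic $d$-osculating covers and rational surfaces}, Bull. Soc. Math. France \textbf{142} (2014), pp.~379--409; arXiv:1011.2920.

\bibitem{T-V} Treibich A. \& Verdier J.-L., \textit{Solitons elliptiques} (appendix by J. Oesterl\'e), The Grothendieck Festschrift III, Progr. Math. \textbf{88}, Birkh\"auser (1990), pp.~437--479.

\end{thebibliography}
\end{document}
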